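\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{alg}[theorem]{Algorithm}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\re}{\operatorname{ref}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ini}{\operatorname{ini}}
\newcommand{\ve}[1]{\mathbf{#1}}
\newcommand{\upto}{,\ldots,}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Why a Drone Can Hear the Shape of a Room}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  We give a short geometric proof of the theorem of Boutin and Kemper
  that a drone with four non-coplanar microphones, in generic position
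  and orientation, correctly reconstructs planar walls from their
  first-order echoes. The loudspeaker may be fixed in the room or
  carried by the drone. In both cases we obtain the full result: for
  every room and every such drone, the bad positions lie in a
  subvariety of dimension at most~$5$. The original proof rests on
  Gr\"obner basis computations. Ours places one microphone at a mirror
  image of the loudspeaker, where the determinant used for sorting
  echoes becomes a sum of squares.
\end{abstract}

\maketitle

\section*{Introduction}

Suppose that a loudspeaker emits a short sound in a room made of
finitely many planar walls, and that four microphones on a drone
record the first-order echoes. In the model of ray acoustics, each
delay time gives the distance from a microphone to the mirror image of
the loudspeaker in some wall. Four such distances belonging to one
wall determine its plane. But the echoes arrive without labels, so
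they must first be sorted, and a wrong match can produce a \emph{ghost
  wall}, one that does not exist.

Dokmani\'c, Parhizkar, Walther, Lu and Vetterli~\cite{DPWLV} showed
that the echoes can almost surely be sorted if the microphones are
placed independently at random. This does not settle the case of a
drone, whose positions form only a six-dimensional subset of the
twelve-dimensional space of microphone placements. That case was
settled by Boutin and Kemper~\cite{BK}, who accept four echoes as a
match if a Cayley--Menger determinant vanishes. They proved that this
produces no ghost walls outside a subvariety of drone positions of
dimension at most five, whether the loudspeaker is fixed or on the
drone. Their proof reduces the problem to showing that, for a wrong
match, the determinant does not vanish at \emph{every} drone
position. This is turned into ideal membership problems, derived from
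polynomials in $23$ and $26$ indeterminates, which are solved with
MAGMA. Their later results on restricted motion~\cite{BKground} and
unknown emission times~\cite{BKmulti} also rely on computational
algebra, and we know of no earlier proof of the theorems of~\cite{BK}
that avoids it.

Theorems~\ref{tFixed} and~\ref{tCarried} below are the two main
theorems of~\cite{BK}. We take from that paper the algorithm and the
reduction just described, and include the short arguments they
need. The determinant formula in Proposition~\ref{pCM} is classical
distance geometry. Our contribution is the step that replaces the
computations.

The idea is to move the first microphone onto the mirror point that it
is listening to. It then reports distance zero, so the only source
compatible with its report is that very mirror point. The match is
therefore rejected as soon as one other microphone, listening to a
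different wall, is farther from its own mirror point than from the
first microphone. For a fixed loudspeaker this is arranged by one
rotation (Claim~\ref{cFixed}), and for a loudspeaker on the drone by a
translation or a half-turn (Claim~\ref{cCarried}).

\section{Preliminaries} \label{sPrelim}

A \emph{room} is any finite set of walls, each contained in a plane of
$\RR^3$. We write $\mathcal W$ for the set of these planes, $\re_W$
for the reflection in a plane $W$, and $\ve L$ for the position of the
loudspeaker. By the image method~\cite{AB}, an echo from a wall in $W$
that reaches a microphone at $\ve m$ has traveled the distance
$\norm{\ve s - \ve m}$, where $\ve s = \re_W(\ve L)$ is the
\emph{mirror point}. It has hit the wall where the line from $\ve s$
to $\ve m$ meets $W$. As in~\cite{BK}, an echo requires
$\ve L \notin W$, so that $W$ is the perpendicular bisector of $\ve L$
and $\ve s$. We assume nothing about which microphones hear which
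walls.

Let $M = (\ve m_1 \upto \ve m_4)$ be the microphone positions and put
$D_{i,j} := \norm{\ve m_i - \ve m_j}^2$. For $u_1 \upto u_4 \in \RR$,
consider the Cayley--Menger determinant (see~\cite{Blumenthal,Cayley})
\[
  f_M(u_1 \upto u_4) := \det
  \begin{pmatrix}
    0 & u_1 & \cdots & u_4 & 1 \\
    u_1 & D_{1,1} & \cdots & D_{1,4} & 1 \\
    \vdots & \vdots & & \vdots & \vdots \\
    u_4 & D_{4,1} & \cdots & D_{4,4} & 1 \\
    1 & 1 & \cdots & 1 & 0
  \end{pmatrix}.
\]

\begin{prop} \label{pCM}
  Let $\ve m_1 \upto \ve m_4$ be non-coplanar, so that the matrix
  $B \in \RR^{3 \times 3}$ with rows $(\ve m_j - \ve m_1)^T$,
  $j = 2,3,4$, is invertible. Let $\ve v \in \RR^3$ be the vector with
  entries $u_1 + D_{1,j} - u_j$, $j = 2,3,4$.
  \begin{enumerate}[label=(\alph*)]
  \item \label{pA}
    We have $f_M(u_1 \upto u_4) = 4 \det(B)^2
    \bigl(\norm{B^{-1} \ve v}^2 - 4 u_1\bigr)$.
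  \item \label{pB}
    If $\ve s \in \RR^3$ and $u_i = \norm{\ve s - \ve m_i}^2$ for
    all~$i$, then $\ve s = \ve m_1 + \frac{1}{2} B^{-1} \ve v$ and
    $f_M(u_1 \upto u_4) = 0$.
  \item \label{pC}
    If $u_1 = 0$ and $u_j \ne D_{1,j}$ for some $j \in \{2,3,4\}$,
    then $f_M(u_1 \upto u_4) > 0$.
  \end{enumerate}
\end{prop}

Part~\ref{pC} is the one that drives our argument. It is easy to see
in the following example from~\cite{BK}.

\begin{ex}
  If $\ve m_1$ is the origin and $\ve m_2,\ve m_3,\ve m_4$ are the
  standard basis vectors, then
  $f_M(u_1 \upto u_4) = 4 \sum_{j=2}^4 (u_1 + 1 - u_j)^2 - 16 u_1$.
  For $u_1 = 0$ only the squares remain.
\end{ex}

\begin{proof}[Proof of Proposition~\ref{pCM}]
  Number the rows and columns of the matrix defining $f_M$ from $0$
  to~$5$. Subtract row~$1$ from rows $0,2,3,4$, and then column~$1$
  from columns $0,2,3,4$. The last row and the last column now have
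  one non-zero entry each. Expand along both, and negate the remaining
  $4 \times 4$ matrix. Since
  $D_{i,1} + D_{1,j} - D_{i,j} = 2 \langle \ve m_i - \ve m_1,
  \ve m_j - \ve m_1\rangle$, this gives
  \[
    f_M(u_1 \upto u_4) = -\det
    \begin{pmatrix}
      2 u_1 & \ve v^T \\
      \ve v & 2 B B^T
    \end{pmatrix}
    = -8 \det(B)^2 \Bigl(2 u_1 - \tfrac{1}{2} \ve v^T (B B^T)^{-1}
    \ve v\Bigr),
  \]
  where the second equality is the Schur complement formula. This
  is~\ref{pA}. In~\ref{pB} we have
  $u_1 + D_{1,j} - u_j = 2 \langle \ve m_j - \ve m_1,
  \ve s - \ve m_1\rangle$, so $B^{-1} \ve v = 2 (\ve s - \ve m_1)$,
  and both assertions follow. In~\ref{pC} we have $u_1 = 0$ and
  $\ve v \ne \ve 0$, so the right hand side of~\ref{pA} is positive.
\end{proof}

\section{The algorithm of Boutin and Kemper} \label{sAlgorithm}

The theorems concern the following procedure from~\cite{BK}.

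\begin{alg} \label{aDetect}
  The input consists of $\ve L$, the non-coplanar points $\ve m_i$,
  and, for each~$i$, the set $\mathcal D_i$ of squared distances
  traveled by the first-order echoes heard at $\ve m_i$. For every
  $(d_1 \upto d_4) \in \mathcal D_1 \times \cdots \times \mathcal D_4$
  with $f_M(d_1 \upto d_4) = 0$, do the following.
  \begin{enumerate}[label=\arabic*.]
  \item Compute $\ve s$ by the formula in
    Proposition~\ref{pCM}\ref{pB}, with $u_i = d_i$.
  \item Output the perpendicular bisector of $\ve L$ and $\ve s$,
    together with the four points where the lines from $\ve s$ to the
    $\ve m_i$ meet it.
  \end{enumerate}
\end{alg}

If the four echoes come from the same plane, then by
Proposition~\ref{pCM}\ref{pB} they are accepted, and the output is
that plane with the four true points of reflection. (These points are
not collinear, since otherwise the $\ve m_i$ would lie in a plane
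through $\ve s$.) So a wall heard by all four microphones is always
found. A position is called \emph{good} if the algorithm outputs only
walls that exist, and \emph{bad} otherwise.

For $W_1 \upto W_4 \in \mathcal W$, set
\begin{equation} \label{eqF}
  F_{W_1 \upto W_4} := f_M\bigl(\norm{\re_{W_1}(\ve L) - \ve m_1}^2
  \upto \norm{\re_{W_4}(\ve L) - \ve m_4}^2\bigr).
\end{equation}
A ghost wall can only arise from an accepted quadruple of echoes that
do not all come from the same plane. Hence
\begin{equation} \label{eqBad}
  \text{at a bad position, } F_{W_1 \upto W_4} = 0 \text{ for some }
  W_1 \upto W_4 \in \mathcal W, \text{ not all equal.}
\end{equation}

\section{A loudspeaker fixed in the room} \label{sFixed}

A \emph{position} of the drone is a pair
$(\ve t,R) \in \RR^3 \times \SO(3)$. It puts the microphones at
$\ve m_i = R \ve m_i^{\ini} + \ve t$, where the $\ve m_i^{\ini}$ are
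their given locations on the drone. A \emph{random} position is one
drawn from any distribution that has a density.

\begin{theorem}[Boutin and Kemper~\cite{BK}] \label{tFixed}
  Let a room, a loudspeaker at a fixed point, and a drone with four
  non-coplanar microphones be given. Then the bad drone positions are
  contained in a subvariety of $\RR^3 \times \SO(3)$ of dimension at
  most~$5$. A random position is good with probability~$1$.
\end{theorem}

As in~\cite{BK}, the same proof yields the following form of the
theorem of~\cite{DPWLV}.

\begin{cor} \label{cIndependent}
  If the four microphones are instead placed independently, then their
  bad or coplanar placements are contained in a subvariety of
  $\RR^{12}$ of dimension at most~$11$. A random placement is good
  with probability~$1$.
\end{cor}

We use one standard fact. Let $X$ be $\RR^3 \times \SO(3)$ or
$\RR^{12}$. These varieties are connected real analytic manifolds,
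hence irreducible, of dimensions $6$ and~$12$. So \emph{if a
  polynomial function on $X$ is non-zero at one point, then its zero
  set is a subvariety of smaller dimension and of measure zero} (see
\cite[Section~2.8]{BCR} and~\cite{Mityagin}). Any point of $X$ will do
for this purpose. The positions chosen below need not lie inside the
room, and no echo needs to be audible there.

\begin{proof}[Proof of Theorem~\ref{tFixed} and
  Corollary~\ref{cIndependent}]
  Planes through $\ve L$ give no echo, so we omit them from
  $\mathcal W$.

  \begin{claim} \label{cFixed}
    For distinct $W,W' \in \mathcal W$ and $j \in \{2,3,4\}$, there is
    a drone position with
    \begin{equation} \label{eqWitness}
      \re_W(\ve L) = \ve m_1 \quad \text{and} \quad
      \norm{\re_{W'}(\ve L) - \ve m_j} > \norm{\ve m_1 - \ve m_j}.
    \end{equation}
  \end{claim}

  Let us first deduce the theorem. If
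  $W_1 \upto W_4 \in \mathcal W$ are not all equal, choose $j$ with
  $W_j \ne W_1$, and take a position satisfying~\eqref{eqWitness} for
  $W = W_1$ and $W' = W_j$. There the first argument of $f_M$
  in~\eqref{eqF} is zero and the $j$th exceeds $D_{1,j}$, so
  $F_{W_1 \upto W_4} > 0$ by Proposition~\ref{pCM}\ref{pC}. Now
  $F_{W_1 \upto W_4}$ is a polynomial in the coordinates of $\ve L$
  and the $\ve m_i$, because reflections are affine maps. It is
  therefore a polynomial function of $(\ve t,R)$, and its zero set has
  dimension at most~$5$ and measure zero. By~\eqref{eqBad}, finitely
  many of these zero sets cover the bad positions, which gives the
  theorem.

  The same $F_{W_1 \upto W_4}$ are then also non-zero as polynomials
  in $M \in \RR^{12}$. Their zero sets, together with that of
  $\det(B)$, give the corollary.

  To prove the claim, put $\ve s := \re_W(\ve L)$ and
  $\ve s' := \re_{W'}(\ve L)$. These points are distinct, since each
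  determines its plane. Translate the drone so that $\ve m_1 = \ve s$,
  and rotate it about this point until $\ve m_1 - \ve m_j$ has the
  same direction as $\ve s' - \ve s$. Then
  \[
    \norm{\ve s' - \ve m_j} = \norm{\ve s' - \ve s} +
    \norm{\ve m_1 - \ve m_j} > \norm{\ve m_1 - \ve m_j}. \qedhere
  \]
\end{proof}

\section{A loudspeaker carried by the drone} \label{sCarried}

Now let the loudspeaker travel with the microphones, so that
$\ve L = R \ve L^{\ini} + \ve t$. Its location $\ve L^{\ini}$ on the
drone is arbitrary, and may coincide with that of a microphone. The
mirror points now depend on the position of the drone,
but~\eqref{eqWitness} can still be achieved.

\begin{theorem}[Boutin and Kemper~\cite{BK}] \label{tCarried}
  Let a room and a drone with four non-coplanar microphones and a
  loudspeaker be given. Then the bad drone positions are contained in
  a subvariety of $\RR^3 \times \SO(3)$ of dimension at most~$5$. A
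  random position is good with probability~$1$.
\end{theorem}

\begin{proof}
  The $F_{W_1 \upto W_4}$ are again polynomial functions of
  $(\ve t,R)$. So the deduction of Theorem~\ref{tFixed} from
  Claim~\ref{cFixed} applies unchanged once we have shown the
  following.

  \begin{claim} \label{cCarried}
    For distinct planes $W,W'$ and $j \in \{2,3,4\}$, some position of
    the drone and its loudspeaker satisfies~\eqref{eqWitness}.
  \end{claim}

  Place the drone so that $W$ is the perpendicular bisector of $\ve L$
  and $\ve m_1$. (If these points coincide, put them on $W$.) Then
  $\re_W(\ve L) = \ve m_1$. This equation persists if we move the
  drone by a rigid motion mapping $W$ to itself, since such a motion
  commutes with $\re_W$. We use one such motion to obtain the
  inequality in~\eqref{eqWitness}.

  \emph{If $W'$ is not parallel to $W$}, translate the drone in a
  direction parallel to $W$ but not to~$W'$. By the triangle
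  inequality,
  \[
    \norm{\re_{W'}(\ve L) - \ve m_j} \ge 2 \dist(\ve L,W') -
    \norm{\ve L - \ve m_j}.
  \]
  The translation makes $\dist(\ve L,W')$ as large as we like, while
  $\norm{\ve L - \ve m_j}$ and $\norm{\ve m_1 - \ve m_j}$ stay
  constant. So~\eqref{eqWitness} eventually holds.

  \emph{If $W'$ is parallel to $W$}, there is a vector
  $\ve w \ne \ve 0$, perpendicular to $W$, such that
  $\re_{W'}(\ve x) = \re_W(\ve x) + \ve w$ for all $\ve x$. A
  half-turn of the drone about a line in $W$ changes the sign of
  $\langle \ve w,\ve m_1 - \ve m_j\rangle$, so we may assume that this
  number is non-negative. Then
  \[
    \norm{\re_{W'}(\ve L) - \ve m_j}^2 =
    \norm{\ve w + \ve m_1 - \ve m_j}^2 \ge
    \norm{\ve w}^2 + \norm{\ve m_1 - \ve m_j}^2 >
    \norm{\ve m_1 - \ve m_j}^2. \qedhere
  \]
\end{proof}

\section{Conclusion}

Both theorems of~\cite{BK} follow from the existence of a position
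satisfying~\eqref{eqWitness}. This condition involves only two walls
and two microphones, which is why such a position can be found by
hand. The other two microphones matter only through non-coplanarity,
which makes the sum of squares in Proposition~\ref{pCM} positive
definite.

Our choice of position does use the freedom to tilt the drone. It
therefore does not give the three-dimensional results
of~\cite{BKground} on ground-based vehicles and hovering drones, where
some rooms really do produce ghost walls on a set of positions of
positive measure.

\end{document}
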